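\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title{\bf Chains of Rational Curves and Loop Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lempert and Szab\'o that the loop spaces of a rationally connected complex projective manifold are rationally connected. The proof produces a rational curve through any finite set of loops, generic or not, and works equally for null-homotopic maps from a compact manifold of any dimension.
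\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $M$ be a rationally connected complex projective manifold and $r=0,1,\ldots,\infty$. The loops $S^1\to M$ of class $C^r$ form an infinite dimensional complex manifold $C^r(S^1,M)$. Lempert and Szab\'o proved that this manifold is again rationally connected: generic $n$-tuples of loops lie on rational curves \cite[Theorem 1.3]{LS}.

Their proof lifts loops to a family of rational curves in $M$ whose $n$-point evaluation map has irreducible general fibers. To get this family they pass to the function field of $M^n$, apply a theorem of Koll\'ar and Szab\'o \cite[Theorem 16]{KS}, and spread out the result. That theorem rests in turn on Koll\'ar's Lefschetz theorems for rational curves \cite{K2,K3}.

We show that no irreducibility statement is needed. Along a path in $M$ we lay a chain of rational curves, and we move a marked point from one end of the chain to the other, deforming the links so that the point traces the path exactly. Smoothing the chain lifts the path to a family of rational curves. The construction allows compact parameters, so by induction it lifts maps of cubes, and therefore all null-homotopic maps. One more chain then joins any finitely many such maps.

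Section 1 lists the classical facts we use, states the results and compares them with earlier work. Section 2 describes how chains are smoothed. Section 3 contains the construction just outlined, and Section 4 finishes the proof.

\section{Background and results}

\noindent{\bf 1.1.\ Mapping spaces}.
Throughout, $K$ is a compact Hausdorff space and $V$ is a compact $C^r$ manifold, possibly with boundary. If $r=0$, then $V$ too may be any compact Hausdorff space. We give $C^r(V,M)$ the complex structure of \cite[Section 1.1]{LS}. Its charts take values in spaces of $C^r$ sections of $y^*TM$, $y\in C^r(V,M)$, and are obtained by applying to $x(t)$ a holomorphic chart of $M$ centered at $y(t)$. Hence a continuous map $h\colon\bP^1\to C^r(V,M)$ is holomorphic if $s\mapsto h(s)(t)$ is holomorphic for each $t\in V$. Indeed, in a chart Cauchy's formula holds at each $t$, and so in the space of sections.

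\medskip\noindent{\bf 1.2.\ Rational curves}.
A holomorphic map $f\colon\bP^1\to M$ is {\it very free} if $f^*TM$ is ample, that is, a sum of line bundles of positive degree. Then $H^1(\bP^1,f^*TM)=0$, and sections of $f^*TM$ take arbitrary values at any two points. Precomposing with a nonconstant rational function keeps $f$ very free. We use two standard facts.

(A) {\it For every $p\in M$ there is a very free $f$ with $f(0)=p$.} This is one of the usual characterizations of rational connectivity, see \cite{KMM} or \cite[Theorem IV.3.9]{K1}.

(B) {\it Let $(C_s)_{s\in S}$ be a flat projective family of nodal curves over a smooth variety $S$. The pairs $(s,F)$, where $F\colon C_s\to M$ is a morphism, are parametrized by the relative {\rm Hom} scheme. At a point where $H^1(C_s,F^*TM)=0$ this scheme is smooth over $S$. The tangent space of its fiber there is $H^0(C_s,F^*TM)$, and on this space the differential of $F\mapsto F(c)$ is evaluation of sections at $c$.} See \cite[Theorems I.1.10 and II.1.7]{K1}.

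All spaces of maps carry their classical topology. Precomposition with rational functions and gluing of maps at nodes are morphisms between Hom schemes, hence continuous. By (B) the very free curves form a complex manifold $H$, whose components may have different dimensions, and the evaluations
\begin{equation}\label{ev}
H\ni f\mapsto f(0)\in M,\qquad H\ni f\mapsto (f(0),f(\infty))\in M^2
\end{equation}
are submersions.

\medskip\noindent{\bf 1.3.\ Results}.
From now on $M$ is a rationally connected complex projective manifold.

\begin{thm}\label{main}
Let $y_1,\ldots,y_n\in C^r(V,M)$ be homotopic to constant maps, and let $p_1,\ldots,p_n\in\bP^1$ be distinct. Then there is a holomorphic map $h\colon\bP^1\to C^r(V,M)$ with $h(p_\nu)=y_\nu$ for all $\nu$.
\end{thm}

Since $M$ is simply connected, this gives the theorem of Lempert and Szab\'o, with their dense open set $O\subset C^r(V,M^n)$ replaced by the whole space:

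\begin{thm}\label{loops}
If $V$ is a compact one dimensional manifold, then any finitely many points of $C^r(V,M)$ lie on a rational curve in $C^r(V,M)$.
\end{thm}

Theorem \ref{main} also answers the question about the component of the constant maps raised after Theorem 1.4 of \cite{LS}. That theorem shows that the homotopy assumption cannot be dropped when $V$ is a surface.

A {\it lift} of a continuous map $x\colon K\to M$ is a continuous map $\gamma\colon K\to H$ with $\gamma(k)(0)=x(k)$ for all $k\in K$. If $x$ has one, we call it {\it liftable}. The main step is

\begin{thm}\label{lift}
Every null-homotopic continuous map $K\to M$ is liftable.
\end{thm}

\noindent{\bf 1.4.\ Earlier work}.
Smoothing chains of free curves is the method of Koll\'ar, Miyaoka and Mori \cite{KMM}, and repositioning marked points by precomposition with polynomials is already done in \cite{LS}. In \cite{LS} the simple connectivity of $M$ is a corollary, although it is used in \cite{K2}, on which that proof depends. Here it serves only to deduce Theorem \ref{loops} from Theorem \ref{main}, and we recall its short classical proof.

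The closest recent work is Beraldo's \cite{B}, on the stable homotopy type of spaces of rational curves. When $K$ is a compact manifold, Theorem \ref{lift} can be read off from \cite[Proposition 1.4.3]{B}. That result is much deeper: its proof uses \cite{KS}, by way of \cite[Proposition 3.2]{TX}, and solves a nonlinear $\bar\partial$ equation. Several of our devices also appear in \cite{B}: idle curves are kept attached so that the degree stays constant, the standard Lemma \ref{sub} is used for smoothing, and degenerating fibers are parametrized much as in (\ref{ell}). The contribution of this note is the elementary proof, by Proposition \ref{path} and induction on cubes.

\section{Smoothing chains}

We start with a global form of the implicit function theorem.

\begin{lemma}\label{sub}
Let $\pi\colon A\to B$ be a $C^\infty$ submersion of finite dimensional manifolds.

(a) There are an open neighborhood $\Omega\subset A\times B$ of the graph of $\pi$ and a $C^\infty$ map $\Lambda\colon\Omega\to A$ with $\pi(\Lambda(a,b))=b$ and $\Lambda(a,\pi(a))=a$.

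(b) Let $a\colon K\to A$ be continuous. Every continuous $b\colon K\to B$ that is uniformly close enough to $\pi\circ a$ equals $\pi\circ\tilde a$ for some continuous $\tilde a\colon K\to A$. If $K=V$ and $b$ is of class $C^r$, then $\tilde a$ can be chosen of class $C^r$.
\end{lemma}

\begin{proof}
(a) Give $A$ a Riemannian metric, and let $D\subset TA$ be the orthogonal complement of $\ker d\pi$. The map $D\ni(a,\xi)\mapsto(a,\pi(\exp_a\xi))$ takes the zero section diffeomorphically onto the graph of $\pi$, and has invertible differential along it. So it is a diffeomorphism between neighborhoods of the two. Let $\Lambda$ be its inverse followed by $\exp$.

(b) Take $\tilde a=\Lambda(a,b)$. In the $C^r$ case first replace $a$ by a uniformly close $C^r$ map.
\end{proof}

Next fix $N\ge1$, and define $\cC\subset(\bP^1)^N\times\bC$ by the equations
$$
z_{j+1}=\eps z_j,\qquad 1\le j<N,
$$
which for $z_j=a_j/b_j$ mean $a_{j+1}b_j=\eps a_jb_{j+1}$. Let $C_\eps$ be the fiber over $\eps\in\bC$. If $\eps\ne0$, we identify $C_\eps$ with $\bP^1$ by the coordinate $z_1$. The fiber $C_0$ is the chain of the $N$ lines
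$$
L_j=\{\infty\}^{j-1}\times\bP^1\times\{0\}^{N-j},
$$
and $z_j$ is a coordinate on $L_j$. We write $q_{j-1}$ and $q_j$ for the points $0$ and $\infty$ of $L_j$, so that $q_1,\ldots,q_{N-1}$ are the nodes. Near a node $q_j$ the functions $1/z_j$ and $z_{j+1}$ are coordinates on $\cC$, and $\eps$ is their product. Away from the nodes, $\eps$ and one of the $z_j$ or $1/z_j$ are coordinates. Thus $\cC$ is a smooth surface and a flat family of nodal curves. It has holomorphic sections
$$
s_j(\eps)=(\eps^{1-j},\eps^{2-j},\ldots,\eps^{N-j})\in C_\eps,\qquad 1\le j\le N,
$$
and $s_j(0)$ is the point $1$ of $L_j$.

Let $\cH_\eps$ consist of the maps $F\colon C_\eps\to M$ that are very free on every irreducible component, and let $\cH$ be the union of the $\cH_\eps$. Since ampleness is open in proper families, $\cH$ is open in the relative Hom scheme. For $\eps\ne0$ we have $\cH_\eps=H$. A point of $\cH_0$ is a sequence of {\it links} $f_1,\ldots,f_N\in H$ with $f_j(\infty)=f_{j+1}(0)$. Put
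$$
\cU=\{(F,c): F\in\cH_\eps,\ c\in C_\eps\text{ for some }\eps\}.
$$

\begin{lemma}\label{chain}
The spaces $\cH$ and $\cU$ are complex manifolds. Moreover:

(a) The map $\cU\ni(F,c)\mapsto(c,F(c))\in\cC\times M$ is a submersion.

(b) For distinct $j_1,\ldots,j_n$, the map $\cH\to\bC\times M^n$ that sends $F\in\cH_\eps$ to $\bigl(\eps,F(s_{j_1}(\eps)),\ldots,F(s_{j_n}(\eps))\bigr)$ is a submersion in a neighborhood of $\cH_0$.
\end{lemma}

\begin{proof}
Let $F\in\cH_0$ and $E=F^*TM$. Each $E|L_j$ has vanishing $H^1$, and its sections take arbitrary values at two points. So the sequence
$$
0\to E\to\bigoplus_{j=1}^N E|L_j\to\bigoplus_{j=1}^{N-1}E_{q_j}\to0
$$
gives $H^1(C_0,E)=0$. Extending sections from one line to the next, we also see that a section of $E$ can take an arbitrary value at any one point of $C_0$, and that it can take arbitrary values at all of $s_1(0),\ldots,s_N(0)$ at once. For $\eps\ne0$ the vanishing of $H^1$ and the one point statement are clear.

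By (B), $\cH$ is a manifold and $\cH\to\bC$ is a submersion. Hence so are $\cU$ and the pulled back map $\cU\to\cC$, whose fibers are the $\cH_\eps$. It is therefore enough to check that the evaluations in (a) and (b) are submersive along $\cH_\eps$ and $\cH_0$, respectively. By (B), this is what we have just shown.
\end{proof}

Finally we need to push paths from $C_0$ into nearby fibers. For $0\le\eps\le1$ let $C_\eps^+=C_\eps\cap[0,\infty]^N$. The function
\begin{equation}\label{ell}
\ell(z)=\sum_{j=1}^N\frac{z_j}{1+z_j}
\end{equation}
maps each arc $C^+_\eps$ bijectively onto $[0,N]$. The union of these arcs is compact, so $(\ell,\eps)$ maps it homeomorphically onto $[0,N]\times[0,1]$. Thus every path $c$ in $C_0^+$ is the uniform limit, as $\eps\to0$, of the paths $c_\eps$ in $C_\eps^+$ defined by $\ell\circ c_\eps=\ell\circ c$.

\section{The proof of Theorem \ref{lift}}

Let $Q(z)=z/(1+z^2)$, and consider the rational functions
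$$
R_\lambda(z)=Q(z)\bigl(Q(z)-Q(\lambda)\bigr),\qquad 0\le\lambda\le\infty.
$$
They have degree $4$, depend continuously on $\lambda$, and satisfy
\begin{equation}\label{R}
R_\lambda(0)=R_\lambda(\lambda)=R_\lambda(\infty)=0,\qquad R_0=R_\infty.
\end{equation}
So they form a closed loop of functions, along which one zero travels from $0$ to $\infty$.

For $x\colon[0,1]\times K\to M$ we write $x_u=x(u,\cdot)$. For $\gamma\colon K\to H$ and a nonconstant rational function $R$, we write $\gamma\circ R$ for the map $k\mapsto\gamma(k)\circ R$. The first lemma supplies the links of our chains.

\begin{lemma}\label{links}
Let $x\colon[0,1]\times K\to M$ be continuous, with every $x_u$ liftable. Then there is a $\delta>0$ with the following property. For each $u\in[0,1]$ there are a lift $\gamma_u$ of $x_u$ and maps $g_u(v,w)\colon K\to H$, defined for $v,w\in[0,1]$ within distance $\delta$ of $u$ and jointly continuous in $(v,w,k)$, such that
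\begin{gather*}
g_u(v,w)(k)(0)=x_v(k),\qquad g_u(v,w)(k)(\infty)=x_w(k),\\
g_u(u,u)=\gamma_u\circ R_0.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\Lambda_1,\Lambda_2$ be given by Lemma \ref{sub}(a) for the two submersions (\ref{ev}). If $\gamma$ lifts $x_{u_0}$, then $\Lambda_1(\gamma,x_u)$ lifts $x_u$, continuously for $u$ in a compact neighborhood of $u_0$. Finitely many such neighborhoods cover $[0,1]$. Hence we can choose lifts $\gamma_u$ of all the $x_u$ with values in a single compact subset of $H$. (They need not be continuous in $u$.)

The curves $\gamma_u(k)\circ R_0$ then also lie in a single compact subset of $H$, and they send both $0$ and $\infty$ to $x_u(k)$. As $u\mapsto x_u$ is uniformly continuous in the supremum metric, there is a $\delta>0$, independent of $u$, such that
$$
g_u(v,w)=\Lambda_2\bigl(\gamma_u\circ R_0,\ (x_v,x_w)\bigr)
$$
is defined whenever $|v-u|,|w-u|\le\delta$. It has the required properties.
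\end{proof}

\begin{prop}\label{path}
If $x\colon[0,1]\times K\to M$ is continuous and every $x_u$ is liftable, then $x$ is liftable.
\end{prop}

\begin{proof}
Take $\delta,\gamma_u,g_u$ from Lemma \ref{links}. Choose $N\ge1/\delta$ and put $u_j=j/(N+1)$. For any numbers $v_j\in[u_j,u_{j+1}]$, $0\le j\le N$, the links
$$
g_{u_j}(v_{j-1},v_j),\qquad 1\le j\le N,
$$
fit together into a map $K\to\cH_0$, a family of chains whose value at $q_j$ is $x_{v_j}$.

We now move this family, together with a marked point $c\in C_0^+$ and a number $\theta\in[0,1]$, in such a way that the value of the family at $c$ is always $x_\theta$. Start with $v_j=u_j$ for all $j$, $c=q_0$ and $\theta=0$. Then perform the following moves, in the order $A_0,B_1,A_1,\ldots,B_N,A_N$.

\begin{itemize}
\item[$A_j$:] Keep $c=q_j$, and let $\theta=v_j$ increase from $u_j$ to $u_{j+1}$.

\item[$B_j$:] At this moment $v_{j-1}=v_j=u_j$, so the $j$th link is $\gamma_{u_j}\circ R_0$. Keep $\theta=u_j$ and the other links fixed. As $\lambda$ runs from $0$ to $\infty$, take $\gamma_{u_j}\circ R_\lambda$ for the $j$th link and the point $\lambda\in L_j$ for $c$.
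\end{itemize}

By (\ref{R}), during $B_j$ the $j$th link has the value $x_{u_j}$ at both of its ends and at $c$. When $B_j$ is over, the link is what it was before, and $c$ has passed from $q_{j-1}$ to $q_j$.

Parametrize the whole motion by $\sigma\in[0,1]$. We obtain a continuous map $F\colon[0,1]\times K\to\cH_0$, a path $c$ in $C_0^+$, and a continuous nondecreasing surjection $\theta\colon[0,1]\to[0,1]$, with
$$
F(\sigma,k)(c(\sigma))=x(\theta(\sigma),k).
$$

It remains to smooth the chains. For $0<\eps\le1$, the function $\theta_\eps(\sigma)=(1-\eps)\theta(\sigma)+\eps\sigma$ is a homeomorphism of $[0,1]$. Let $c_\eps$ be as at the end of Section 2. As $\eps\to0$, the map
$$
(\sigma,k)\mapsto\bigl(c_\eps(\sigma),\,x(\theta_\eps(\sigma),k)\bigr)\in\cC\times M
$$
tends uniformly to the image of $(F,c)$ under the submersion of Lemma \ref{chain}(a). So for small $\eps>0$, Lemma \ref{sub}(b) gives a continuous map $\tilde F\colon[0,1]\times K\to\cH_\eps=H$ with
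$$
\tilde F(\sigma,k)(c_\eps(\sigma))=x(\theta_\eps(\sigma),k).
$$
Under the identification $C_\eps=\bP^1$ we have $c_\eps(\sigma)=\tan\alpha(\sigma)$, with $\alpha\colon[0,1]\to[0,\pi/2]$ continuous. Precompose $\tilde F(\sigma,k)$ with the rotation
$$
z\mapsto\frac{z\cos\alpha(\sigma)+\sin\alpha(\sigma)}{\cos\alpha(\sigma)-z\sin\alpha(\sigma)},
$$
which takes $0$ to $c_\eps(\sigma)$, and substitute $\sigma=\theta_\eps^{-1}(u)$. The result is a lift of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Every continuous map $[0,1]^m\to M$ is liftable. For $m=0$ this is (A), and Proposition \ref{path} takes us from $m$ to $m+1$. So it suffices to factor a null-homotopic map through a cube.

Embed $M$ smoothly in some $\bR^d$. If $I\subset\bR^d$ is a small closed cube centered at $0$, there is a continuous retraction $\rho\colon M+I\to M$. Let $x_u\colon K\to M$ be a homotopy with $x_0$ constant, equal to $p$. For large $m$ the differences $\xi_i=x_{i/m}-x_{(i-1)/m}$, $1\le i\le m$, take values in $I$. Define $y\colon I^m\to M$ by
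$$
y(a_1,\ldots,a_m)=w_m,\quad\text{where } w_0=p,\ \ w_i=\rho(w_{i-1}+a_i).
$$
Then $x_1=y\circ(\xi_1,\ldots,\xi_m)$. Since $y$ is liftable, so is $x_1$.
\end{proof}

\section{Rational connectivity of mapping spaces}

\begin{proof}[Proof of Theorem \ref{main}]
As $M$ is connected, the $y_\nu$ are homotopic to each other. Choose a continuous $x\colon[0,1]\times V\to M$ with $x_{(\nu-1)/n}=y_\nu$ for $1\le\nu\le n$. Every $x_u$ is null-homotopic, hence liftable by Theorem \ref{lift}, and Lemma \ref{links} applies. Let $N\ge1/\delta$ be a multiple of $n$, let $u_j=j/N$, and let $P(z)=z(z-1)$. The link
$$
g_{u_j}(u_{j-1},u_j)\circ P,\qquad 1\le j\le N,
$$
has the value $x_{u_{j-1}}$ at $0$ and at $1$, and the value $x_{u_j}$ at $\infty$. These links therefore form a continuous map $F\colon V\to\cH_0$, and with $j_\nu=1+(\nu-1)N/n$ we have
$$
F(t)(s_{j_\nu}(0))=y_\nu(t),\qquad t\in V.
$$
Apply Lemma \ref{sub}(b) to the submersion of Lemma \ref{chain}(b) and the $C^r$ map $t\mapsto(\eps,y_1(t),\ldots,y_n(t))$, with $\eps>0$ small. We get a $C^r$ map $\eta\colon V\to\cH_\eps=H$ such that $\eta(t)(s_{j_\nu}(\eps))=y_\nu(t)$. By interpolation there is a rational function $T$ with $T(p_\nu)=s_{j_\nu}(\eps)$ for all $\nu$. Put
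$$
h(s)(t)=\eta(t)(T(s)),\qquad s\in\bP^1,\ t\in V.
$$
The evaluation $H\times\bP^1\to M$ is holomorphic, so $h\colon\bP^1\to C^r(V,M)$ is continuous, and by Subsection 1.1 it is holomorphic. Clearly $h(p_\nu)=y_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loops}]
The manifold $V$ is a finite disjoint union of circles and intervals. Since $M$ is connected and simply connected, every map $V\to M$ is null-homotopic, and Theorem \ref{main} applies.
\end{proof}

For completeness, here is the classical proof that $M$ is simply connected. The result is due to Campana \cite{C} and to Koll\'ar, Miyaoka and Mori, see \cite[Corollary 4.18]{D}.

Fix $p\in M$ and a component $W$ of $\{f\in H:f(0)=p\}$, which is nonempty by (A). The morphism $e\colon W\to M$, $e(f)=f(\infty)$, is a submersion, hence dominant. It is null-homotopic, by $f\mapsto f(\lambda)$, $0\le\lambda\le\infty$. Cutting $W$ with general hyperplanes and shrinking, we find a locally closed subvariety $Z\subset W$ that $e$ maps as a connected finite covering onto a Zariski dense open $U\subset M$. As $\pi_1(U)\to\pi_1(M)$ is onto, the image of $\pi_1(Z)$ has finite index in $\pi_1(M)$. This image is trivial, so $\pi_1(M)$ is finite.

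The universal cover $\tilde M$ is thus projective, and it also has a very free curve through each point. Along such a curve a holomorphic form of positive degree is a section of a sum of negative line bundles, so all such forms vanish on $M$ and on $\tilde M$. By Hodge symmetry $\chi(\cO_M)=\chi(\cO_{\tilde M})=1$. By Riemann--Roch $\chi(\cO_{\tilde M})=|\pi_1(M)|\,\chi(\cO_M)$, and so $\pi_1(M)$ is trivial.

\end{document}
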